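\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Oh}{\widehat\Omega}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\begin{document}
\title{Dirichlet eigenvalues in arbitrary domains:\\ the sharp remainder and a local Hadamard formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Kozlov's asymptotic formula compares the Dirichlet eigenvalues of an elliptic operator in two domains by means of a quantity $\sigma$, which measures the difference of two orthogonal projectors. For second order operators with measurable coefficients and for arbitrary bounded open sets, we prove that the reciprocal eigenvalues differ by at most $\sigma$, and that the remainder in the suitably normalized formula is at most $\sigma^2$ divided by the spectral gap. No smallness is assumed, and both constants are best possible. The previous general bounds were $O(\sigma^{1/2})$ and $O(\sigma)$. We then write the leading term in Hadamard's form, still with a quadratic remainder and with no assumption on the boundaries. It is the integral of a product of eigenfunctions against one measure, which serves the whole spectrum and is localized at the scale $\sigma^{1/2}$. As an application, all first variations of the spectrum of a Lipschitz domain with respect to $\gamma$-convergence are found.

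\section{Introduction}

We study how the Dirichlet eigenvalues of a second order elliptic operator change when a bounded domain in $\mathbb R^n$, $n\ge2$, is perturbed. The model result goes back to Hadamard \cite{H}. If a smooth boundary is shifted inward by a smooth function $\varepsilon\theta$, then a simple eigenvalue $\lambda$ of the Laplacian, with normalized eigenfunction $\varphi$, turns into
\begin{equation}\label{had}
\lambda+\varepsilon\int_{\partial\Omega}|\partial_n\varphi|^2\theta\,dS+O(\varepsilon^2).
\end{equation}
This formula has two useful features. Its remainder is quadratic in the size of the perturbation. Its leading term is local, and the perturbation enters through a single function, the same for all eigenvalues.

For Lipschitz perturbations the leading term in (\ref{had}) is no longer correct, see \cite{KT}. Small holes lead to formulas of another kind, which involve capacities, see \cite{Co} and \cite{ALM}. Kozlov \cite{K1}, \cite{K} found a formula covering all these cases, and abstract results of a similar type were obtained recently in \cite{BS} and \cite{BORS}. There both the leading term and the remainder are expressed through solutions of auxiliary problems, which are posed anew for every eigenfunction. Our aim is to show that the two features of (\ref{had}) persist for arbitrary perturbations of arbitrary domains. Let us describe the results.

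Let $\Omega_1$ and $\Omega_2$ be nonempty bounded open sets, and let $D$ be a ball containing their closures. All functions are real and are extended by zero. We put $H=H^1_0(D)$, $H_j=H^1_0(\Omega_j)$ and
$$
(u,v)=\int A\nabla u\cdot\nabla v\,dx,\qquad \|u\|^2=(u,u),\qquad L=-{\rm div}A\nabla ,
$$
where $A$ is a measurable symmetric matrix with $\nu I\le A\le\nu^{-1}I$, $\nu>0$. The inner product and the norm in $L^2(D)$ are $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$. Let $S_j$ be the orthogonal projector of $H$ onto $H_j$, and let $T=I-S_2$. Following \cite{K}, we denote by $\sigma$ the least constant in
$$
|(S_1-S_2)u|_2^2\le\sigma\|u\|^2,\qquad u\in H .
$$
For fixed $\Omega_1$ and $D$, the relation $\sigma\to0$ is equivalent to the $\gamma$-convergence of $\Omega_2$ to $\Omega_1$, see \cite[Proposition 1]{K}. We leave aside the trivial case $\sigma=0$.

Let $\lambda_1<\lambda_2<\cdots$ be the distinct Dirichlet eigenvalues of $L$ in $\Omega_1$, let $X_m$ be the eigenspaces, and put
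$$
J_m=\dim X_m,\qquad \gamma_m=\min_{l\ne m}|\lambda_l^{-1}-\lambda_m^{-1}| .
$$
When both spectra are listed with multiplicities, $\lambda_m$ occupies $J_m$ places. The eigenvalues in $\Omega_2$ occupying the same places are denoted by $\mu_1\le\dots\le\mu_{J_m}$. For $\varphi\in X_m$ define $\Psi_\varphi\in H_2$ by $(\Psi_\varphi,v)=(\varphi,v)-\lambda_m\langle\varphi,v\rangle$, $v\in H_2$, and put
$$
B(\varphi,\psi)=\lambda_m^{-1}\big((\Psi_\varphi,\Psi_\psi)-(T\varphi,T\psi)-(\Psi_\varphi,\psi)-(\varphi,\Psi_\psi)\big).
$$
Theorem 1 of \cite{K} states that, for small $\sigma$,
\begin{equation}\label{koz}
\mu_k^{-1}=\lambda_m^{-1}+\tau_k+O(\rho+|\tau_k|\sigma).
\end{equation}
Here $\tau_k$ are the eigenvalues of $B$ on $X_m$ with respect to $(S_2\varphi,S_2\psi)$, and $\rho$ is the maximum of $|T\varphi|_2^2+|\Psi_\varphi|_2^2+\sigma\|\Psi_\varphi\|^2$ over $\varphi\in X_m$, $\|\varphi\|=1$. In terms of $\sigma$ alone, the estimates of \cite{K} give $\mu_k-\lambda_m=O(\sigma^{1/2})$ and $\rho=O(\sigma)$. Our first theorem doubles both exponents.

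\begin{theorem}\label{T1}
Let $t_1\ge\dots\ge t_{J_m}$ be the eigenvalues of $B$ on $X_m$ with respect to $(\varphi,\psi)$. For all $\Omega_1$, $\Omega_2$, $m$ and $k$,
\begin{equation}\label{main}
|\mu_k^{-1}-\lambda_m^{-1}|\le\sigma,\qquad
|\mu_k^{-1}-\lambda_m^{-1}-t_k|\le\frac{\sigma^2}{\gamma_m}.
\end{equation}
Neither right-hand side can be multiplied by a constant less than $1$. If $\sigma\le\gamma_m/4$, then also
\begin{equation}\label{fine}
|\mu_k^{-1}-\lambda_m^{-1}-t_k|\le\frac{2\rho_1}{\lambda_m\gamma_m},\qquad
\rho_1=\max_{\varphi\in X_m,\,\|\varphi\|=1}|T\varphi+\Psi_\varphi|_2^2,
\end{equation}
and $|t_k-\tau_k|\le\lambda_m\sigma|\tau_k|$, where $\tau_1\ge\dots\ge\tau_{J_m}$.
\end{theorem}

Since $\rho_1\le2\rho$, the theorem contains (\ref{koz}). Bounds of the type (\ref{fine}) are familiar, compare \cite{Ma}, \cite{BS} and \cite{BORS}; the new point is (\ref{main}). It comes from the fact that the difference of the two solution operators has norm at most $\sigma$ in $L^2$. This is immediate for nested sets, and we derive it in general from the maximum principle. For two uniformly Lipschitz domains, estimates of the same orders in the Hausdorff distance were proved in \cite{KT}. The exponent $2$ in (\ref{main}) cannot be increased even if $\Omega_1$ is a fixed ball. For the biharmonic operator no exponent greater than $1$ is possible, so (\ref{main}) does not follow from the abstract assumptions of \cite{K}.

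We turn to the leading term. Let $F$ be a bounded positive function on $\Omega_1$, extended by zero. Let $w\in H_1$ and $w_2\in H_2$ solve $Lw=F$ in $\Omega_1$ and $Lw_2=F$ in $\Omega_2$. We put
$$
d=\|w-w_2\|^2,\qquad h_\varphi=\varphi/w,\qquad
M_m=\max_{\varphi\in X_m,\,|\varphi|_2=1}\ \sup_{\Omega_1}|h_\varphi| .
$$
We shall see that $d\le\sigma|F|_2^2$. We call $F$ {\em admissible} if all $M_m$ are finite. Since eigenfunctions are bounded, the choice $F=1$ on $\Omega_1$ is admissible for every $\Omega_1$.

Let $\Oh$ be the smallest compactification of $\Omega_1$ to which the coordinates and all functions $h_\varphi$ extend continuously. It is a metrizable compactification of Martin type, and the natural map $\pi:\Oh\to\overline\Omega_1$ is one-to-one over $\Omega_1$. The boundary values of $h_\varphi$ replace the normal derivative: in the smooth case they equal $\partial_n\varphi/\partial_nw$. A boundary point, for example a point of a crack, may be covered by several points of $\Oh$. From now on, the eigenvalues $\kappa_k$ of a form on $X_m$ are taken with respect to $\langle\cdot,\cdot\rangle$, in increasing order.

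\begin{theorem}\label{T2}
Let $\Omega_1$ and $\Omega_2$ be arbitrary and let $F$ be admissible. There is a symmetric signed measure $\fM$ on $\Oh\times\Oh$, independent of $m$, with the following properties, in which $C$ depends only on $n$ and $\nu$.

{\rm(i)} On the support of $\fM$, the points $\pi\xi$ and $\pi\eta$ lie within the distance $3\sqrt\sigma$ of $\Omega_1\triangle\Omega_2$, and
\begin{equation}\label{mom}
\iint\Big(1+\frac{|\pi\xi-\pi\eta|^2}{\sigma}\Big)\,d|\fM|(\xi,\eta)\le Cd .
\end{equation}

{\rm(ii)} If $\sigma\le\gamma_m/4$, then
\begin{equation}\label{loc}
|\mu_k-\lambda_m-\kappa_k|\le CM_m^2\gamma_m^{-1}\sigma d,\qquad k=1,\dots,J_m,
\end{equation}
where $\kappa_k$ are the eigenvalues of the form $\iint h_\varphi(\xi)h_\psi(\eta)\,d\fM$ on $X_m$.
\end{theorem}

In the limit $\sigma\to0$ the two points merge. This gives the structure of all first variations of the spectrum.

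\begin{cor}\label{C1}
Fix $\Omega_1$ and an admissible $F$, and let $\Omega_2$ run through a sequence with $\sigma\to0$ and $d>0$. Along a subsequence, $\mu_k=\lambda_m+d\kappa_k+o(d)$ for all $m$ and $k$, where $\kappa_k$ are the eigenvalues on $X_m$ of a fixed form
$$
\int_{\Omega_1}h_\varphi h_\psi\,d\fn_0+
\iint_{\pi\xi=\pi\eta\in\partial\Omega_1}h_\varphi(\xi)h_\psi(\eta)\,d\fn_1 .
$$
The measures $\fn_0$ and $\fn_1$ are finite and independent of $m$, and $\fn_0\ge0$.
\end{cor}

For variations along vector fields, structure theorems in irregular domains can be found in \cite{LP}.

If $\Oh=\overline\Omega_1$, then the measure can be put on the diagonal and written explicitly. Let $\Omega_1$ be connected, let $e>0$ be its first eigenfunction with $|e|_2=1$, and take $F=\lambda_1e$, so that $w=e$. The distributions $F-Lw$ and $F-Lw_2$ are nonnegative measures in $D$, and we put
\begin{equation}\label{m}
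\fm=w\,(F-Lw_2)-w_2\,(F-Lw).
\end{equation}
The positive part of $\fm$ is carried by $\Omega_1\setminus\Omega_2$, the negative part by $\Omega_2\cap\partial\Omega_1$, and the total variation equals $d$.

\begin{theorem}\label{T3}
Suppose that $\varphi/e$ is uniformly continuous for every eigenfunction $\varphi$. Let $\omega$ be a common concave modulus of continuity of these quotients for $\varphi\in X_m$, $|\varphi|_2=1$. If $\sigma\le\gamma_m/4$, then
\begin{equation}\label{one}
\mu_k=\lambda_m+\kappa_k+O\big((\sigma+\omega(\sqrt\sigma)^2)\,d\big),
\end{equation}
where $\kappa_k$ are the eigenvalues of the form $\int h_\varphi h_\psi\,d\fm$ on $X_m$. The constant does not depend on $\Omega_2$.
\end{theorem}

Thus one Dirichlet problem in $\Omega_2$ determines the shifts of all eigenvalues up to $o(d)$. The theorem applies to every Lipschitz domain $\Omega_1$, with measurable coefficients and arbitrary $\Omega_2$, and the remainder is then $O(\sigma^sd)$ for some $s>0$. For such domains we find all limits of $\fm/d$. For the Laplacian and $n\ge5$ we also show that (\ref{one}) gives exactly the possible exponents $s\le1$; we do not claim this for $n\le4$. Without the continuity assumption the measure (\ref{m}) may give a wrong leading term.

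Theorems \ref{T1}--\ref{T3} are proved in Sections \ref{S2}--\ref{S4}. The applications and the examples, including those for the constants in (\ref{main}), are collected in Sect.~\ref{S5}. The use of the measure $F-Lw$ and of quotients by $w$ is borrowed from the theory of perforated domains, see \cite{DM}. The forms in Sect.~\ref{S32} are suggested by the Douglas and Beurling--Deny formulas for traces of Dirichlet forms, see \cite{CF}.

\section{Perturbation of eigenvalues. Proof of Theorem \ref{T1}}\label{S2}

\subsection{Some inequalities}

Elements of $H$ are identified with their quasi-continuous representatives. We use the following standard facts, see \cite[Chapter 3]{HP}. An inequality between elements of $H$ that holds a.e.\ holds quasi-everywhere (q.e.). For an open set $O\subset D$, a function $u\in H$ belongs to $H^1_0(O)$ if and only if $u=0$ q.e.\ outside $O$. A nonnegative bounded functional on $H^1_0(O)$ is the integral against a Radon measure on $O$ that does not charge sets of zero capacity.

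If a function or a measure $f$ defines a bounded functional on $H_j$, then $R_jf\in H_j$ denotes the element representing this functional. The operators $R_j$ and $I-S_j$ are {\em positive}, that is, they preserve nonnegativity. Indeed, for $f\ge0$ and $u\ge0$ the negative parts of $R_jf$ and of $u-S_ju$ belong to $H_j$ and can be used as test functions.

Put $E=R_1-R_2$. Since $\langle S_ju,f\rangle=(u,R_jf)$, the operator $E:L^2\to H$ is adjoint to $S_1-S_2:H\to L^2$. Hence
\begin{equation}\label{dual}
\sigma=\sup_{|f|_2=1}\|Ef\|^2 .
\end{equation}
We write $E=E_+-E_-$, where $E_+=TR_1$ and $E_-=R_2-S_2R_1$.

\begin{lem}\label{L1}
The operators $E_\pm$ are positive, and for $f,g\in L^2(D)$
\begin{gather}
(Ef,Eg)=\langle E_+f,g\rangle+\langle f,E_-g\rangle,\label{sum}\\
|E_\pm f|_2^2\le\sigma\|Ef\|^2\quad\mbox{if $f\ge0$},\label{pm}\\
|Ef|_2\le\sigma|f|_2 .\label{key}
\end{gather}
\end{lem}

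\begin{proof}
We have
\begin{align*}
\langle E_+f,g\rangle&=\langle R_1f,g\rangle-(R_1f,R_2g),\\
\langle E_-f,g\rangle&=\langle f,R_2g\rangle-(R_1f,R_2g)=\langle f,(I-S_1)R_2g\rangle .
\end{align*}
The operator $E_+$ is a product of positive operators, and the last expression shows that $E_-$ is positive too. Expanding $(Ef,Eg)$, we obtain (\ref{sum}).

Let $f,g\ge0$. By (\ref{sum}) and the symmetry of its left-hand side, both numbers $\langle E_\pm f,g\rangle$ lie between $0$ and $(Ef,Eg)$. Taking $g=E_\pm f$ and using (\ref{dual}), we get (\ref{pm}). Moreover, the difference of these two numbers satisfies $|\langle Ef,g\rangle|\le(Ef,Eg)$. Splitting arbitrary $f$ and $g$ into positive and negative parts, we conclude that
$$
|\langle Ef,g\rangle|\le(E|f|,E|g|)\le\sigma|f|_2|g|_2 .\qedhere
$$
\end{proof}

\subsection{A finite dimensional reduction}

We write $\lambda=\lambda_m$, $\gamma=\gamma_m$, $J=J_m$, and note that $\lambda\gamma<1$. The operators $R_j$ are compact and self-adjoint in $L^2(D)$, and their nonzero eigenvalues are the reciprocals of the Dirichlet eigenvalues. So the first inequality in (\ref{main}) follows from (\ref{key}) and the min-max principle.

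For $\varphi\in X_m$ we have $\varphi=\lambda R_1\varphi$ and $\Psi_\varphi=S_2\varphi-\lambda R_2\varphi$. Therefore $T\varphi+\Psi_\varphi=\lambda E\varphi$ and
$$
\lambda B(\varphi,\psi)=(\Psi_\varphi-S_2\varphi,\Psi_\psi-S_2\psi)-(\varphi,\psi)=-\lambda^2\langle E\varphi,\psi\rangle .
$$
Thus $t_k$ are the eigenvalues of $-\langle E\varphi,\psi\rangle$ on $X_m$ with respect to $\langle\cdot,\cdot\rangle$. Let $\varphi_1,\dots,\varphi_J$ be corresponding orthonormal eigenvectors.

Let $Y^+=X_1+\dots+X_{m-1}$, and let $Y^-$ be the orthogonal complement of $Y^++X_m$ in $L^2(D)$. By the min-max principle, $\mu_k^{-1}$ does not exceed the supremum of $\langle R_2f,f\rangle$ over unit vectors $f$ in ${\rm span}(\varphi_k,\dots,\varphi_J)+Y^-$. Write such a vector as $f=c\varphi+sy$, where $\varphi$ and $y$ are unit vectors of the two summands, $c,s\ge0$ and $c^2+s^2=1$. Then
$$
\langle R_2f,f\rangle\le\lambda^{-1}-\gamma s^2+t_k+|\delta|,\qquad
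\delta=\langle Ef,f\rangle-\langle E\varphi,\varphi\rangle .
$$
Since $\delta=\langle E(f+\varphi),f-\varphi\rangle$ and $|f+\varphi|_2|f-\varphi|_2=2s$, estimate (\ref{key}) gives $|\delta|\le2\sigma s$. Expanding $f$ instead, and using $|E\varphi|_2^2\le\rho_1/\lambda$, we get $|\delta|\le2s(\rho_1/\lambda)^{1/2}+2\sigma s^2$. Maximization in $s$ yields
$$
\mu_k^{-1}-\lambda^{-1}-t_k\le\frac{\sigma^2}{\gamma},\qquad
\mu_k^{-1}-\lambda^{-1}-t_k\le\frac{\rho_1}{\lambda(\gamma-2\sigma)},
$$
the latter for $2\sigma<\gamma$. The same computation on ${\rm span}(\varphi_1,\dots,\varphi_k)+Y^+$ gives the lower bounds. This proves (\ref{main}) and (\ref{fine}).

Finally, $\|T\varphi\|^2\le\|\lambda E\varphi\|^2\le\lambda\sigma\|\varphi\|^2$ on $X_m$. Hence $\|S_2\varphi\|^2/\|\varphi\|^2$ lies in $[1-\lambda\sigma,1]$, and by the min-max principle $t_k$ is $\tau_k$ times a number from this interval. The optimality of the constants is shown in Sect.~\ref{S53}.

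\section{Proof of Theorem \ref{T2}}\label{S3}

In this section $C$ depends only on $n$ and $\nu$. The idea is to express $\langle E\varphi,\psi\rangle$ through operators that are positive as operators on $h_\varphi$ and $h_\psi$. They produce a measure, whose mass and second moment are controlled by the two functions
$$
p=Tw=E_+F,\qquad q=E_-F .
$$
These functions are nonnegative and orthogonal in $H$, and $w-w_2=p-q$. By Lemma \ref{L1},
\begin{equation}\label{pq}
\|p\|^2+\|q\|^2=\langle F,p+q\rangle=d,\qquad |p|_2^2\le\sigma d,\qquad |q|_2^2\le\sigma d .
\end{equation}

A continuous function on $\overline D$ is also regarded as a function on $\Oh$, by means of $\pi$. Let ${\cal A}$ be the set of $a\in C(\Oh)$ with $aw\in H_1$. It is an algebra, because the function $(x,y,z)\mapsto xy/z$ is Lipschitz on every cone $|x|,|y|\le Mz$. It contains the Lipschitz functions on $\overline D$ and all $h_\varphi$. By the Stone--Weierstrass theorem it is dense in $C(\Oh)$.

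\subsection{The flux through the boundary}

We need the following form of Kato's inequality.

\begin{lem}\label{L2}
Let $u,v\in H$, $v\ge0$ and $f\in L^2(D)$. Suppose that at almost every point of $\{v>0\}$ either $u>0$ or $u=f=0$. If $(u,v_l)=\langle f,v_l\rangle$ for $v_l=\min(v,lu^+)$, $l=1,2,\dots$, then $(u,v)\le\langle f,v\rangle$.
\end{lem}

\begin{proof}
We have $(u,v_l)\ge\int_{\{lu^+>v\}}A\nabla u\cdot\nabla v\,dx$. As $l\to\infty$, the right-hand side tends to the integral over $\{u>0\}$, which is $(u,v)$. Similarly, $\langle f,v_l\rangle\to\langle f,v\rangle$.
\end{proof}

For $f\in L^2(\Omega_1)$ let $\beta[f]$ be the functional $v\mapsto\langle f,v\rangle-(R_1f,v)$ on $H$. It is supported by $\partial\Omega_1$, and $E_-f=R_2\beta[f]$. By Lemma \ref{L2}, for every open set $O\subset D$,
\begin{equation}\label{cmp}
R_1f>0\ \mbox{ in }O\cap\Omega_1\quad\Longrightarrow\quad\beta[f]\ge0\ \mbox{ in }O .
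\end{equation}
In particular, $\beta=\beta[F]$ is a finite nonnegative measure, and $q=R_2\beta$. Since $p=q-w_2\le q$ q.e.\ on $\partial\Omega_1$, we have
\begin{equation}\label{pb}
\int p\,d\beta\le\|q\|^2\le d .
\end{equation}

\begin{lem}\label{L3}
There is a nonnegative measure $\widehat\beta$ on $\Oh$ such that the images $\beta_a=\pi_*(a\widehat\beta)$, $a\in C(\Oh)$, satisfy $\beta_1=\beta$ and $\beta_{h_\varphi}=\beta[\lambda_m\varphi]$ for all $m$ and all $\varphi\in X_m$.
\end{lem}

\begin{proof}
Let $f_0=F$, let $f_1,f_2,\dots$ be a basis of eigenfunctions, and put $h_j=R_1f_j/w$. As $h_j$ is bounded, (\ref{cmp}) shows that $\beta[f_j]$ is a measure with bounded density with respect to $\beta$.

Suppose that a finite sum $\sum v_jh_j$, where $v_j\in C(\overline\Omega_1)$, is nonnegative. Fix $\varepsilon>0$ and $x_0\in\partial\Omega_1$. Near $x_0$ we have $\sum v_j(x_0)h_j+\varepsilon>0$, and so $\sum v_j(x_0)\beta[f_j]+\varepsilon\beta\ge0$ by (\ref{cmp}). In a smaller neighborhood $\sum v_j\beta[f_j]\ge-2\varepsilon\beta$. Since $x_0$ and $\varepsilon$ are arbitrary, $\sum v_j\beta[f_j]\ge0$.

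Thus $\sum v_jh_j\mapsto\sum\int v_j\,d\beta[f_j]$ is a well defined nonnegative functional on a subspace of $C(\Oh)$ containing the constants. By the Hahn--Banach theorem it extends to a nonnegative measure, which has the required properties.
\end{proof}

\subsection{Estimate of three quadratic forms}\label{S32}

Let $\vartheta$ be a nonnegative Borel measure on $D$ that does not charge sets of zero capacity, defines a bounded functional on $H_2$ and satisfies $\int p\,d\vartheta<\infty$. For $a\in C(\overline D)$ with $aw\in H_1$ we put $Ga=R_2(a\vartheta)$ and
\begin{align*}
N_1(a)&=\|T(aw)\|^2-(T(a^2w),p),\\
N_2(a)&=\int\big(T(a^2w)-2aT(aw)+a^2p\big)\,d\vartheta,\\
N_3(a)&=\frac12\int\big(G(a^2)-2aGa+a^2G1\big)\,d\vartheta=\int a^2G1\,d\vartheta-\|Ga\|^2 .
\end{align*}

\begin{lem}\label{L4}
The quadratic forms $N_1,N_2,N_3$ are nonnegative, and
\begin{equation}\label{N1}
N_1(a)\ge\int_{\Omega_1\setminus\Omega_2}w^2A\nabla a\cdot\nabla a\,dx .
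\end{equation}
If $\zeta$ is Lipschitz and $Z=p+R_2\vartheta$, then
\begin{equation}\label{N}
N_1(\zeta)+N_2(\zeta)+N_3(\zeta)\le\int Z^2A\nabla\zeta\cdot\nabla\zeta\,dx .
\end{equation}
\end{lem}

\begin{proof}
Outside a set of zero capacity, $T((a-c)^2w)\ge0$ and $G((a-c)^2)\ge0$ for all rational $c$, and hence for all real $c$. Taking $c=a(x)$ at the point $x$, we see that the three-term integrands in $N_2$ and $N_3$ are nonnegative.

Let $u=T(aw)$. Then $|u|\le p\sup|a|$, and so $u^2/p\in H$; we set this function equal to zero where $p=0$. It coincides with $a^2w$ q.e.\ outside $\Omega_2$. Since $p$ is orthogonal to $H_2$, we get $(T(a^2w),p)=(u^2/p,p)$. This leads to Picone's identity
$$
N_1(a)=\int_{\{p>0\}}A\Big(\nabla u-\frac up\nabla p\Big)\cdot\Big(\nabla u-\frac up\nabla p\Big)\,dx .
$$
It implies (\ref{N1}), because $u=aw$ and $p=w$ outside $\Omega_2$.

Denote the right-hand side of (\ref{N}) by ${\cal I}$. Since $Z-w\in H_2$, the functions $y=\zeta Z-T(\zeta w)$ and $\zeta^2Z-T(\zeta^2w)$ belong to $H_2$. Therefore
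\begin{align*}
\|\zeta Z\|^2&={\cal I}+(Z,\zeta^2Z)={\cal I}+(p,T(\zeta^2w))+\int\big(\zeta^2Z-T(\zeta^2w)\big)\,d\vartheta,\\
\|y-G\zeta\|^2&=\|\zeta Z\|^2-\|T(\zeta w)\|^2-2\int\zeta y\,d\vartheta+\|G\zeta\|^2 .
\end{align*}
Inserting the first relation into the second one, we find
$$
\|y-G\zeta\|^2={\cal I}-N_1(\zeta)-N_2(\zeta)-N_3(\zeta),
$$
which proves (\ref{N}).
\end{proof}

\subsection{A local substitute for the operator $T$}

Put $r=\sqrt\sigma$ and $[u,v]=(u,v)+\sigma^{-1}\langle u,v\rangle$. Take finitely many balls $B_i$ of radius $r$, such that the concentric balls $3B_i$ overlap at most $C$ times, and nonnegative functions $\chi_i\in C_0^\infty(B_i)$ with $\sum\chi_i=1$ on $D$ and $|\nabla\chi_i|\le C/r$. Let $O_i=\Omega_2\cap2B_i$. For $u\in H$ we define $U_iu$ by
$$
U_iu-\chi_iu\in H^1_0(O_i),\qquad [U_iu,v]=0\quad\mbox{for all }v\in H^1_0(O_i),
$$
and put $U=\sum U_i$. The operators $U_i$ are positive for the same reason as $T$ is, and $Uu-u\in H_2$.

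Let $u,v\in H$ be nonnegative. If $v\in H_2$, or if $v=0$ on $B_i$, then $\min(v,lU_iu)$ vanishes q.e.\ outside $O_i$. Lemma \ref{L2}, applied to $U_iu$ and $f=-\sigma^{-1}U_iu$, gives in both cases
\begin{equation}\label{sub}
[U_iu,v]\le0 .
\end{equation}
So the functional $-[U_iu,\cdot\,]$ on $H_2$ is a nonnegative measure $\alpha_i'(u)$, carried by $\Omega_2\cap\partial(2B_i)$. We put
$$
\alpha_i(u)=\alpha_i'(u)+\sigma^{-1}U_iu\,dx,\qquad \alpha(u)=\sum_i\alpha_i(u),
$$
and extend this definition by linearity to $u=aw$, $a\in{\cal A}$. Then $\int v\,d\alpha(u)=-(Uu,v)$ for $v\in H_2$, which means that
\begin{equation}\label{TU}
Tu=Uu+R_2\alpha(u).
\end{equation}
In particular, $Uw$ and $R_2\alpha(w)$ lie between $0$ and $p$.

\begin{lem}\label{L5}
The measure $\vartheta=\alpha(w)+\beta$ satisfies
$$
\int(w+p+q)\,d\vartheta\le Cd .
$$
Consequently, $\langle Uw,w\rangle\le C\sigma d$.
\end{lem}

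\begin{proof}
We have $w+p+q=w_2+2p$ and
$$
\int w_2\,d\vartheta=\langle F,R_2\vartheta\rangle\le\langle F,p+q\rangle=d .
$$
Furthermore, $\sigma^{-1}\langle Uw,p\rangle\le\sigma^{-1}|p|_2^2\le d$. In view of (\ref{pb}), it remains to estimate the integrals of $p$ against $\alpha_i'(w)$.

Let $\theta_i$ equal $1$ on $\partial(2B_i)$ and vanish on $B_i$ and outside $3B_i$, with $0\le\theta_i\le1$ and $|\nabla\theta_i|\le1/r$. Let $\psi\in C_0^\infty(\Omega_2)$, $0\le\psi\le1$. By (\ref{sub}) with $v=(1-\psi)\theta_ip$,
$$
\int\psi p\,d\alpha_i'(w)=-[U_iw,\psi\theta_ip]\le-[U_iw,\theta_ip].
$$
Since $\chi_i(w-p)\in H^1_0(O_i)$, we have $[U_iw,U_iw]\le[\chi_ip,\chi_ip]$. Letting $\psi$ increase to $1$ on $\Omega_2$, we obtain
$$
\int p\,d\alpha_i'(w)\le C\int_{3B_i}\big(|\nabla p|^2+\sigma^{-1}p^2\big)\,dx .
$$
The sum of these integrals is at most $Cd$ by (\ref{pq}). The last assertion holds because $\sigma^{-1}Uw\,dx\le\vartheta$.
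\end{proof}

\subsection{Construction of the measure}

For $a,b\in{\cal A}$ we put
\begin{equation}\label{M}
{\cal M}(a,b)=\int\big(bw-T(bw)+R_2\beta_b\big)\,d\big(\alpha(aw)-\beta_a\big).
\end{equation}
To estimate this form we introduce, for $c\in C(\overline D)$,
$$
{\cal P}(a,c,b)=\int c\,\big(bw+T(bw)+R_2\beta_b\big)\,d\big(\alpha(aw)+\beta_a\big).
$$
The integrals converge by Lemma \ref{L5}. The forms ${\cal P}(a,c,b)$ and ${\cal P}(a,1,b)\pm{\cal M}(a,b)$ are nonnegative for nonnegative arguments. Hence they are bounded in the uniform norms and extend to all continuous functions.

A multilinear form on spaces of continuous functions on compact sets, nonnegative for nonnegative arguments, is the integral against a nonnegative measure on the product of these sets, see \cite[Chapter 2]{BCR}. Thus ${\cal P}$ is a measure on the set of triples $(\xi,x,\eta)\in\Oh\times\overline D\times\Oh$, and ${\cal M}$ is a signed measure on $\Oh\times\Oh$ whose variation is majorized by the projection of ${\cal P}$. We define $\fM$ as the symmetrization of ${\cal M}$.

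{\em Proof of {\rm(\ref{mom})}.} The mass of ${\cal P}$ is at most $Cd$ by Lemma \ref{L5}. Let $a$ be a Lipschitz function on $\overline D$. Then $\beta_a=a\beta$. The measure $\alpha_i(aw)$ is carried by the closure of $2B_i$, and it vanishes unless $B_i$ meets the support of $a$. So ${\cal P}(a,c,1)=0$ if the distance between the supports of $a$ and $c$ exceeds $3r$. This means that $|\pi\xi-x|\le3r$ on the support of ${\cal P}$.

Next, let $\zeta$ be a coordinate function and let $\vartheta=\alpha(w)+\beta$. Then
$$
\int\big(\zeta(x)-\zeta(\pi\eta)\big)^2d{\cal P}
=N_2(\zeta)+\int\big(R_2(\zeta^2\beta)-2\zeta R_2(\zeta\beta)+\zeta^2R_2\beta\big)\,d\vartheta .
$$
The last integral is at most $2N_3(\zeta)$, since the same integrand with $\alpha(w)$ in place of $\beta$ is nonnegative. Moreover, $0\le Z\le2p+q$. By (\ref{N}) and (\ref{pq}), the right-hand side does not exceed $18\nu^{-1}\sigma d$. Together with the triangle inequality, this proves (\ref{mom}) for ${\cal M}$, and hence for $\fM$.

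{\em The support.} Let $a=\dist(\cdot,\Omega_1\triangle\Omega_2)$ and $b=(a-3r)^+$. Then $aw\in H_2$, so that $\alpha(aw)=0$. The measure $a\beta$ is carried by the complement of $\Omega_1\cup\Omega_2$, where $w=p=q=0$ q.e. Hence ${\cal P}(a,1,1)=0$. In the same way $T(bw)=R_2\beta_b=0$. Also $\int bw\,d\vartheta=0$, because $\alpha_i(w)=0$ unless $B_i$ meets $\Omega_1\setminus\Omega_2$. Hence ${\cal P}(1,1,b)=0$, and (i) is proved.

\subsection{Representation of $\langle E\varphi,\psi\rangle$}

Let $(f,b)$ be one of the pairs $(F,1)$ and $(\lambda\varphi,h_\varphi)$, where $\varphi\in X_m$. Then $R_1f=bw$ and $\beta[f]=\beta_b$. The integrand in (\ref{M}) is therefore $S_2R_1f+E_-f=R_2f$. Using (\ref{TU}), we get
\begin{equation}\label{id}
{\cal M}(a,b)=\langle f,T(aw)-R_2\beta_a\rangle-\langle f,U(aw)\rangle,\qquad a\in{\cal A}.
\end{equation}
Since $T\psi-R_2\beta_{h_\psi}=\lambda E\psi$ for $\psi\in X_m$, it follows that
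$$
\lambda^2\langle E\varphi,\psi\rangle={\cal M}(h_\psi,h_\varphi)+\lambda\langle\varphi,U\psi\rangle .
$$
Let $M=M_m$ and $|\varphi|_2=|\psi|_2=1$. By Lemma \ref{L5}, $|\langle\varphi,U\psi\rangle|\le CM^2\sigma d$. The min-max principle on $X_m$ now gives
\begin{equation}\label{tk}
|\lambda^2t_k+\kappa_k|\le C\lambda M^2\sigma d,\qquad |\kappa_k|\le CM^2d .
\end{equation}

Furthermore, $|\lambda E\varphi|\le M(p+q)$ pointwise, whence $\lambda\rho_1\le4M^2\sigma d$. Let $\sigma\le\gamma/4$ and $z=\lambda^{-1}-\mu_k^{-1}$. By (\ref{fine}), $\lambda^2|z+t_k|\le8M^2\sigma d/\gamma$, and then $\lambda^2|z|\le CM^2d$ by (\ref{tk}). Since $\mu_k-\lambda=\lambda^2z/(1-\lambda z)$ and $\lambda|z|\le\sigma/\gamma\le1/4$, we arrive at
\begin{equation}\label{mut}
|\mu_k-\lambda+\lambda^2t_k|\le CM^2\gamma^{-1}\sigma d .
\end{equation}
Estimates (\ref{tk}) and (\ref{mut}) imply (\ref{loc}). Theorem \ref{T2} is proved.

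\subsection{Proof of Corollary \ref{C1}}

By (\ref{mom}), a subsequence of the measures ${\cal M}/d$ converges weakly, and the limit $\fn$ is carried by the set $\{\pi\xi=\pi\eta\}$. The part $\fn_0$ of $\fn$ over $\Omega_1$ lies on the diagonal, since $\pi$ is one-to-one there. For nonnegative $a\in C_0^\infty(\Omega_1)$ we have ${\cal M}(a,1)=\int w_2\,d\alpha(aw)\ge0$. Hence $\fn_0\ge0$. We take for $\fn_1$ the symmetrization of the remaining part of $\fn$, divide (\ref{loc}) by $d$ and pass to the limit.

\section{Proof of Theorem \ref{T3}}\label{S4}

Now $\Oh=\overline\Omega_1$ and $\beta_a=a\beta$. The constants may depend on $\Omega_1$, $L$ and $m$. The distribution $F-Lw_2$ acts by $v\mapsto\langle F,Tv\rangle$. So it is a nonnegative measure vanishing in $\Omega_2$, and
\begin{equation}\label{ma}
\int a\,d\fm=\langle F,T(aw)-R_2(a\beta)\rangle,\qquad a\in{\cal A}.
\end{equation}
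The two terms in (\ref{m}) have the masses $\langle F,p\rangle$ and $\langle F,q\rangle$, whose sum is $d$.

We use Lemma \ref{L4} with $\vartheta=\beta$, extending the elements of ${\cal A}$ continuously to $\overline D$. Consider the symmetric forms
\begin{align*}
Q(a,b)&=(T(aw),T(bw))+\int\big(aT(bw)+bT(aw)\big)\,d\beta-(Ga,Gb),\\
N(a,b)&=Q(a,b)-Q(ab,1).
\end{align*}
Comparing the definitions, we see that $N(a,a)=N_1(a)-N_2(a)+N_3(a)$.

For the pairs $(f,b)$ in (\ref{id}) we have $\langle f,v\rangle=(bw,v)+\int bv\,d\beta$ for all $v\in H$. Take here $v=T(aw)-Ga$ and note that $S_2(bw)=-T(bw)$ q.e.\ on $\partial\Omega_1$. This gives
\begin{equation}\label{Q}
Q(a,b)=\langle f,T(aw)-Ga\rangle={\cal M}(a,b)+\langle f,U(aw)\rangle .
\end{equation}
Let $\varphi\in X_m$, $|\varphi|_2=1$ and $h=h_\varphi$. By (\ref{ma}) and (\ref{Q}),
$$
N(h,h)=\lambda^2\langle E\varphi,\varphi\rangle-\int h^2\,d\fm .
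$$
Put $\varepsilon=\omega(r)$ and $\widetilde N=N_1+N_2+N_3$. Then $|N(h,h)|\le\widetilde N(h)$. In view of (\ref{mut}) and the min-max principle, it suffices to prove that
\begin{equation}\label{goal}
\widetilde N(h)\le C(\varepsilon^2+\sigma^2)\,d .
\end{equation}

By concavity, $|h(x)-h(y)|\le\varepsilon(1+|x-y|/r)$. The function
$$
\zeta(x)=\min_{y\in\overline\Omega_1}\big(h(y)+\varepsilon|x-y|/r\big)
$$
is Lipschitz with the constant $\varepsilon/r$, and $g=h-\zeta$ satisfies $0\le g\le\varepsilon$ on $\overline\Omega_1$. From (\ref{N}) and (\ref{pq}) we get $\widetilde N(\zeta)\le C\varepsilon^2d$, and (\ref{pb}) gives $N_2(g)\le4\varepsilon^2d$. Hence
$$
N_2(h)\le2N_2(\zeta)+2N_2(g)\le C\varepsilon^2d .
$$
Both $F$ and $|\lambda\varphi|$ are at most $Cw$. Therefore (\ref{Q}), Lemma \ref{L5} and estimate (\ref{mom}) for ${\cal M}$ yield
$$
N(g,h)=\iint g(x)\big(h(y)-h(x)\big)\,d{\cal M}(x,y)+O(\varepsilon\sigma d)=O\big((\varepsilon^2+\sigma^2)d\big).
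$$
Applying the Cauchy inequality to each of the forms $N_i$, we conclude that
$$
\widetilde N(h)=N(\zeta,h)+N(g,h)+2N_2(h)\le\widetilde N(\zeta)^{1/2}\widetilde N(h)^{1/2}+C(\varepsilon^2+\sigma^2)d .
$$
This implies (\ref{goal}) and completes the proof.

\section{Applications and examples}\label{S5}

\subsection{The case of Lipschitz domains}

Let $\Omega_1$ be a Lipschitz domain and $F=\lambda_1e$. We use the boundary Harnack principle: if two solutions of a uniformly elliptic equation in divergence form vanish on a portion of a Lipschitz boundary, and the second one is positive, then their quotient is H\"older continuous up to that portion; see \cite{CFMS} and \cite[Chapter 1]{Ke}. We apply it to $\varphi(x)\exp(\sqrt{\lambda_m}\,t)$ and $e(x)\exp(\sqrt{\lambda_1}\,t)$, which solve $Lu-\partial_t^2u=0$ in $\Omega_1\times\mathbb R$. It follows that $h_\varphi\in C^{0,s}(\overline\Omega_1)$ for some $s\in(0,1]$. Thus the remainder in (\ref{one}) is $O(\sigma^sd)$ for every $\Omega_2$. For the Laplacian in a $C^{1,\alpha}$ domain the quotients are of class $C^{1,\alpha}$ by \cite[Theorem 1.1]{DS}, and one can take $s=1$.

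By Theorem \ref{T3}, the first variations of the spectrum are the eigenvalues of the forms $\int h_\varphi h_\psi\,d\fn$, where $\fn$ is a limit of $\fm/d$. These limits can be described completely.

\begin{prop}
Let $\Omega_1$ be Lipschitz. A signed measure $\fn$ on $\overline\Omega_1$ is the weak limit of $\fm/d$ along a sequence of perturbations with $\sigma\to0$ if and only if its total variation is at most $1$ and $\fn\ge0$ in $\Omega_1$.
\end{prop}

\begin{proof}
The necessity is clear. Consider the measures of total variation $1$ consisting of finitely many positive atoms in $\Omega_1$ and negative atoms on $\partial\Omega_1$. They are weakly dense in the set described, since a missing mass can be supplied by two opposite atoms close to each other. By a diagonal argument it suffices to obtain such a measure, with atoms at $x_1,\dots,x_l$.

Let $r_i\ge0$ and $\sum r_i=\varepsilon$, where $\varepsilon$ is small. We construct $\Omega_2$ as follows. If $x_i\in\Omega_1$, we remove the closed ball of radius $r_i$ centered at $x_i$. If $x_i\in\partial\Omega_1$ and the domain is given by $y_n>g(y')$ in local coordinates centered at $x_i$, we replace $g$ by $g-(r_i-|y'|)^+$. The outer boundaries are uniformly Lipschitz, and points have zero capacity. Hence $\Omega_2$ is $\gamma$-continuous in $(r_1,\dots,r_l)$, see \cite[Chapter 3]{HP}. So $w_2\in H$ depends continuously on these numbers, and $\sigma\to0$ as $\varepsilon\to0$. Also $d>0$, because $\{w>0\}=\Omega_1$ and $\{w_2>0\}=\Omega_2$ differ by a set of positive measure.

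The measure $\fm$ is carried by small disjoint neighborhoods of the points $x_i$, and it has the required sign in each of them. Its variation $d_i$ near $x_i$ is continuous in $w_2\in H$ by (\ref{m}), and $d_i=0$ if $r_i=0$. Thus $(r_i/\varepsilon)\mapsto(d_i/d)$ is a continuous map of a simplex into itself, which sends every face into itself. By Brouwer's theorem such a map is surjective. We can therefore prescribe all ratios $d_i/d$, and it remains to let $\varepsilon\to0$.
\end{proof}

\subsection{Sharpness of Theorem \ref{T3}}

Let $L=-\Delta$, $F=\lambda_1e$ and $\Omega_2=\Omega_1\setminus K$, where $K$ is a closed ball of radius $\varrho$ whose open double $2K$ lies in $\Omega_1$. Then $Ef=Tu$, where $u=R_1f$. Comparing $Tu$ with $\chi u$, where $\chi$ is a cut-off function equal to $1$ on $K$, we get
\begin{equation}\label{cut}
\|Ef\|^2\le\int_{2K}\big(|fu|+C\varrho^{-2}u^2\big)\,dx .
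\end{equation}
Next, for $a=\chi h_\varphi$ we have $T(aw)=T\varphi$ and $\int h_\varphi^2\,d\fm=(p,T(a^2w))$. The proof of (\ref{N1}) does not use the admissibility of $F$. So in every domain
\begin{equation}\label{low}
\lambda_m^2\langle E\varphi,\varphi\rangle-\int h_\varphi^2\,d\fm=N_1(a)\ge\int_Ke^2|\nabla h_\varphi|^2dx .
\end{equation}

\begin{prop}
Let $n\ge5$, $L=-\Delta$, $0<s\le1$, and let $\Omega_1$ be Lipschitz. The remainder in {\rm(\ref{one})} is $O(\sigma^sd)$ for all $k$, uniformly in $\Omega_2$, if and only if $h_\varphi\in C^{0,s}(\overline\Omega_1)$ for all $\varphi\in X_m$.
\end{prop}

\begin{proof}
Only the necessity remains to be proved. Let $K$ be centered at a point $x$ close to the boundary, and let $4\varrho=\dist(x,\partial\Omega_1)$. The function $|R_1f|$ is majorized by the Newtonian potential of $|f|$, so its norm in $L^{2n/(n-4)}$ is at most $C|f|_2$. By H\"older's inequality, (\ref{cut}) and (\ref{dual}), $\sigma\le C\varrho^2$. By (\ref{cut}) and Harnack's inequality, $d\le C\varrho^{n-2}e(x)^2$.

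We sum the assumed estimate over $k$ and compare the traces of the two forms in (\ref{low}), using (\ref{mut}). This gives $\int_K|\nabla h_\varphi|^2dx\le C\varrho^{n-2+2s}$ for $|\varphi|_2=1$. The bounded function $h=h_\varphi$ solves
$$
\Delta h+2\nabla\log e\cdot\nabla h=(\lambda_1-\lambda_m)h,
$$
and $|\nabla\log e|\le C/\varrho$ on $K$. Interior estimates yield $|\nabla h(x)|\le C\varrho^{s-1}$. In a Lipschitz domain this implies $h\in C^{0,s}(\overline\Omega_1)$.
\end{proof}

\begin{prop}
There are a planar domain $\Omega_1$, a simple eigenvalue $\lambda$ of the Laplacian and subdomains $\Omega_2$ with $\sigma\to0$ for which $\mu_1-\lambda-\int h_\varphi^2\,d\fm\ge cd>0$. Here $|\varphi|_2=1$ and $c$ is a positive constant.
\end{prop}

\begin{proof}
For $j\ge2$ let $D_j$ be the disc of radius $r_j=8^{-j}$ centered at $(2^{-j},0)$, and let $I_j$ be its open horizontal diameter. We obtain $\Omega_1$ from the rectangle $(-1,1)\times(-2,2)$ by removing the line $y=0$ except for the windows $I_j$. The function $\cos(\pi x/2)\sin(\pi y/2)$ belongs to the simple second eigenvalue $\lambda$ of the rectangle. It is also a sign-changing eigenfunction in $\Omega_1$. By monotonicity with respect to the domain, $\lambda$ is simple in $\Omega_1$.

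Let $m_i=\sup_{I_i}e$, and let $\omega_i$ be the angle subtended by $I_i$, divided by $\pi$. The maximum principle in each half of the rectangle gives $e\le C|y|+\sum m_i\omega_i$. On $\partial D_j$ we have $\omega_j=1/2$, and $\omega_i\le Cr_i4^i|y|=C2^{-i}|y|$ for $i\ne j$. Since $e$ is bounded, $e\le Cr_j+m_j/2$ on $\partial D_j$. The same bound then holds in $D_j$, and it follows that $e\le Cr_j$ in $D_j$.

Take $K=\frac12\overline{D_j}$. The capacity of $K$ tends to zero, so $\sigma\to0$. By (\ref{cut}), both $d$ and $\lambda^2\langle E\varphi,\varphi\rangle=\|T\varphi\|^2$ are $O(r_j^2)$. Here $\Psi_\varphi=0$ and $T\varphi=(S_1-S_2)T\varphi$, whence $\rho_1=O(\sigma r_j^2)$. Thus (\ref{fine}) gives
$$
\mu_1-\lambda=\lambda^2\langle E\varphi,\varphi\rangle+o(r_j^2).
$$
On $K$ the function $e$ is comparable with its value $e_j$ at the center. In $K$ we have $h_\varphi=0$ for $y=0$ and $|h_\varphi|\ge cr_j/e_j$ for $y=r_j/4$. Integrating along vertical segments, we see that the right-hand side of (\ref{low}) is at least $cr_j^2$. The assertion follows.
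\end{proof}

\subsection{Sharpness of Theorem \ref{T1}}\label{S53}

{\em The constants.} Let $L=-\Delta$, let $O$ be a ball with the first two eigenvalues $\Lambda<\Lambda'$, and let $0<c<\Lambda'-\Lambda$. By \cite{CM} there are perforated domains $O^\varepsilon\subset O$ whose solution operators converge to the Dirichlet resolvent $(-\Delta+c)^{-1}$ in $O$. By compactness they converge in the operator norm of $L^2$. Put $s=\Lambda^{-1}-(\Lambda+c)^{-1}$.

For the nested pair $O$, $O^\varepsilon$ we have $\|Ef\|^2=\langle Ef,f\rangle$. Hence both $\sigma$ and $\lambda_1^{-1}-\mu_1^{-1}$ tend to $s$, and the first constant in (\ref{main}) is best possible. Now take
$$
\Omega_1=O\cup(O^\varepsilon+x_0),\qquad \Omega_2=O^\varepsilon\cup(O+x_0)
$$
with large $|x_0|$, and $m=1$. Then $\mu_1=\lambda_1$, while $\sigma$, $\gamma_1$ and $-t_1$ tend to $s$. So the second constant is best possible too. The number $s$ can be made arbitrarily small.

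{\em The exponent for a fixed domain.} Suppose that the two problems have the same spectrum and that $\lambda_1$ is simple, with normalized eigenfunctions $e$ and $e'$. For $m=1$ the remainder in (\ref{main}) is then
\begin{equation}\label{cong}
|t_1|=\lambda_1^{-1}-\langle R_2e,e\rangle\ge\gamma_1\big(1-\langle e,e'\rangle^2\big).
\end{equation}
Let $L=-\Delta$, let $\Omega_1$ be the unit ball, and let $\Omega_2$ be its translate by a vector of length $\varepsilon$. The right-hand side of (\ref{cong}) is at least $c\varepsilon^2$. Let $V$ be the difference of the solution operators for the balls of radii $1+\varepsilon$ and $1-\varepsilon$ concentric with $\Omega_1$. Then $E=(S_1-S_2)V$, and the operator $V$ is positive. By Schur's test,
$$
\|Ef\|^2\le\|Vf\|^2=\langle Vf,f\rangle\le|f|_2^2\sup V1=2n^{-1}\varepsilon|f|_2^2 .
$$
Hence $\sigma\le2\varepsilon/n$, and the remainder is at least $c\sigma^2$.

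{\em The biharmonic operator.} Let $H=H^2_0(O)$, where $O$ is the unit disc, and let $(u,v)=\int\Delta u\,\Delta v\,dx$. This case is covered by the abstract version of (\ref{koz}) in \cite{K}. Take $\Omega_j=O\setminus\{x_j\}$ with $|x_1|=|x_2|$, so that $H_j=\{u\in H:u(x_j)=0\}$. We fix $x_1$ and let $x_2\to x_1$. Since $H\subset C^{0,s}(\overline O)$ for every $s<1$, the unit normals to the hyperplanes $H_j$ differ by $O(|x_1-x_2|^s)$. Thus $\sigma\le C_s|x_1-x_2|^{2s}$.

If $|x_1|$ is close to $1$, then $\lambda_1$ lies below the second eigenvalue of the clamped disc, and so it is simple. The eigenfunction $e$ is not radial. Otherwise it would satisfy the equation in the whole disc and would be the first eigenfunction there, which has no zeros. The function $e'$ is a rotation of $e$, and (\ref{cong}) gives
$$
|t_1|\ge c|x_1-x_2|^2\ge c_s\sigma^{1/s}\qquad\mbox{for every }s<1 .
$$
So for this operator the remainder is not $O(\sigma^\theta)$ for any $\theta>1$.

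\end{document}
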